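\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\big\|\,#1\,\big\|}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Direct Proof of Lipschitz-stable Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Christ, Pineau, and Taylor on stable phase retrieval in $L^4$ and $L^2$ for spans of orthonormal systems with orthogonal products. Both conclusions, over both scalar fields, follow from one orthogonal expansion and one application of H\"older's inequality. No reduction to orthogonal pairs is needed.
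\end{abstract}

\maketitle

Let $\mu$ be a probability measure, let $\F$ be $\R$ or $\C$, and write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\mu,\F)$. The modulus of a function is unchanged when the function is multiplied by a unimodular scalar. Stable phase retrieval is the assertion that, within a given class of functions, the modulus controls everything except this scalar.

\begin{definition}
A set $V\subset L^p$ satisfies $L^p$-stable phase retrieval ($L^p$-SPR) with constant $C<\infty$ if
\begin{equation}\label{SPR}
\min_{z\in\F,\ |z|=1}\norm{f-zg}_p\le C\Norm{|f|-|g|}_p\qquad\forall\,f,g\in V.
\end{equation}
\end{definition}

For $p=2$, this fails for the range of the analysis operator of any frame or continuous frame in infinite dimensions, by results of Cahill, Casazza, and Daubechies \cite{CCD} and of Alaifari and Grohs \cite{AG}. Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF} found infinite-dimensional subspaces of real $L^2$ on which it holds. Christ, Pineau, and Taylor \cite{CPT} then gave a criterion, Theorem~\ref{thm} below, that applies over both fields and covers sums of independent random variables as well as various Fourier series. For independent real random variables, a complete characterization has since been obtained by Abdalla, de Dios Pont, Ramos, and Taylor \cite{ADRT}.

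The argument of \cite{CPT} yields in $L^2$ an inequality of H\"older type, in which $\Norm{|f|-|g|}_2$ is raised to a power less than $1$. To reach \eqref{SPR}, it appeals to the theorem of Freeman, Oikhberg, Pineau, and Taylor \cite[Corollary 3.12]{FOPT} that H\"older stability on a subspace implies Lipschitz stability. That theorem rests on the orthogonal reduction \cite[Theorem 3.9]{FOPT}, which replaces an arbitrary pair $f,g$ by a well-separated pair whose moduli are at least as close. See \cite{AAFG} for the version for frames and \cite{CI} for a formalization. The reduction is also the starting point of \cite{ADRT}, and we know of no earlier proof of the $L^2$ part of Theorem~\ref{thm} that avoids it. In this note its role is played by the triangle inequality $\big||f|-|g|\big|\le|f-g|$.

\medskip
Let $(r_j)_{j\in\mathbb N}$ be an orthonormal sequence in $L^2$, let $V$ be its closed span over $\F$, and put $s_j=|r_j|^2-\one$. The hypotheses of \cite{CPT} are as follows.
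\begin{align}
&\text{The functions $\one$, $s_i$, $r_j\overline{r_k}$ ($j\ne k$) are pairwise orthogonal.}\label{H1}\\
&M:=\sup\nolimits_j\norm{r_j}_4<\infty.\label{H2}\\
&\text{For some $\delta>0$, $\norm{s_i}_2^2\ge\delta$ and $\norm{r_j\overline{r_k}}_2^2\ge\delta$ for all $i$ and all $j\ne k$.}\label{H3}
\end{align}
When $\F=\R$, only pairs $j<k$ are listed in \eqref{H1}. Note that $\norm{s_i}_2^2=\norm{r_i}_4^4-1$. The next statement consists of Proposition~1, Corollary~2, and Proposition~4 of \cite{CPT}, with explicit constants added.

\begin{theorem}\label{thm}
Assume \eqref{H1}, \eqref{H2}, and \eqref{H3}.

{\rm(a)} $V$ lies in $L^4$ and satisfies $L^4$-SPR with constant $2(1+2M^4)^{1/2}\delta^{-1/2}$.

{\rm(b)} Suppose in addition that, for some $4<q<\infty$ and $K<\infty$,
\begin{equation}\label{RH}
\norm{h}_q\le K\norm{h}_2\qquad\forall\,h\in V.
\end{equation}
Then $V$ satisfies $L^2$-SPR with constant $\big(2K^2\delta^{-1/2}\big)^{(q-2)/(q-4)}$.
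\end{theorem}

Before the proof, we record one family of systems to which the theorem applies. It is a variant of Examples~1 and~4 of \cite{CPT}.

\begin{example}\label{ex:independent}
Let $q\ge4$ and $0<\delta\le1$. Let $\omega_1,\rho_1,\omega_2,\rho_2,\dots$ be independent random variables, with $\omega_j$ uniformly distributed on the unimodular scalars of $\F$, and with
\[
\rho_j\ge0,\qquad \norm{\rho_j}_2=1,\qquad \norm{\rho_j}_q\le A,\qquad \norm{\rho_j^2-\one}_2^2\ge\delta.
\]
Then $r_j=\omega_j\rho_j$ is an orthonormal sequence satisfying \eqref{H1}, \eqref{H2}, \eqref{H3}, and the inequality \eqref{RH}, with $K$ depending only on $q$ and $A$.
\end{example}

Indeed, the $s_i=\rho_i^2-\one$ are independent with mean zero, while $\one$ and the products $\omega_j\overline{\omega_k}$, indexed as in \eqref{H1}, are orthonormal and independent of $(\rho_i)$. This gives \eqref{H1} and $\norm{r_j\overline{r_k}}_2=1$. Apply Khintchine's inequality $\norm{\sum a_j\omega_j}_q\le B_q\norm{a}_{\ell^2}$ conditionally on $(\rho_i)$, and then the triangle inequality in $L^{q/2}$, to get
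\[
\Norm{\textstyle\sum_j a_jr_j}_q^2\le B_q^2\Norm{\textstyle\sum_j|a_j|^2\rho_j^2}_{q/2}\le B_q^2A^2\norm{a}_{\ell^2}^2.
\]

\medskip
The hypotheses \eqref{H1}--\eqref{H3} enter the proof only through the following lemma. We deduce the theorem from it first, and prove the lemma afterwards.

\begin{lemma}\label{lemma}
The inequality \eqref{RH} holds with $q=4$ and $K=(1+2M^4)^{1/4}$. Moreover, if $f,g\in V$ and $\langle f,g\rangle\ge0$, then
\begin{equation}\label{lower}
\Norm{|f|^2-|g|^2}_2\ge\tfrac12\delta^{1/2}\big(\norm{f}_2+\norm{g}_2\big)\norm{f-g}_2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
For (a), take $p=q=4$, $\theta=1$, and $K$ as in the lemma. For (b), take $p=2$ and $\theta=\frac{q-4}{q-2}$. In both cases \eqref{RH} holds, $0<\theta\le1$, and
\begin{equation}\label{exponents}
\frac{\theta}{p}+\frac{1-\theta}{q}+\frac1q=\frac12.
\end{equation}
Let $f,g\in V$. After multiplying $g$ by a unimodular scalar we have $\langle f,g\rangle\ge0$, and we may suppose that $f\ne g$. Since $\big||f|-|g|\big|\le|f-g|$,
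\begin{equation}\label{pointwise}
\big||f|^2-|g|^2\big|\le\big||f|-|g|\big|^{\theta}\,|f-g|^{1-\theta}\,\big(|f|+|g|\big).
\end{equation}
Bound the $L^2$ norm of the left side from below by \eqref{lower}, and that of the right side from above by H\"older's inequality with the exponents \eqref{exponents}. Using \eqref{RH} on each side, we obtain
\[
\frac{\delta^{1/2}}{2K}\big(\norm{f}_2+\norm{g}_2\big)\norm{f-g}_q
\le\Norm{|f|-|g|}_p^{\theta}\,\norm{f-g}_q^{1-\theta}\,K\big(\norm{f}_2+\norm{g}_2\big).
\]
The factors $\norm{f}_2+\norm{g}_2$ and $\norm{f-g}_q^{1-\theta}$ are positive and finite. Cancelling them gives
\begin{equation}\label{final}
\norm{f-g}_p\le\norm{f-g}_q\le\big(2K^2\delta^{-1/2}\big)^{1/\theta}\Norm{|f|-|g|}_p.
\end{equation}
This proves both (a) and (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma}]
For finite sums $f=\sum a_jr_j$ and $g=\sum b_jr_j$, put $c_{jk}=a_j\overline{a_k}-b_j\overline{b_k}$. Then
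\[
|f|^2-|g|^2=\big(\norm{f}_2^2-\norm{g}_2^2\big)\one+\sum_jc_{jj}s_j+\sum_{j\ne k}c_{jk}\,r_j\overline{r_k},
\]
so by \eqref{H1},
\begin{equation}\label{parseval}
\Norm{|f|^2-|g|^2}_2^2=\big(\norm{f}_2^2-\norm{g}_2^2\big)^2+\sum_{j,k}w_{jk}|c_{jk}|^2.
\end{equation}
Here $w_{jj}=\norm{s_j}_2^2$. For $j\ne k$, the weight $w_{jk}$ is $\norm{r_j\overline{r_k}}_2^2$ if $\F=\C$, and twice this if $\F=\R$, since then the terms $(j,k)$ and $(k,j)$ coincide. By \eqref{H2} and \eqref{H3}, $\delta\le w_{jk}\le2M^4$.

Taking $g=0$ in \eqref{parseval} gives $\norm{f}_4^4\le(1+2M^4)\norm{f}_2^4$. Hence the expansion of each element of $V$ converges in $L^4$, and this bound holds throughout $V$. Also by \eqref{parseval},
\[
\delta^{-1}\Norm{|f|^2-|g|^2}_2^2\ge\sum_{j,k}|c_{jk}|^2=\norm{f}_2^4+\norm{g}_2^4-2|\langle f,g\rangle|^2,
\]
and the inequality between the outer terms extends to all $f,g\in V$ by convergence in $L^4$. Now suppose that $t=\langle f,g\rangle\ge0$, and put $S=\norm{f}_2^2+\norm{g}_2^2$. Since $2t\le S$,
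\[
\norm{f}_2^4+\norm{g}_2^4-2t^2\ge\tfrac12S^2-St=\tfrac12S\norm{f-g}_2^2
\ge\tfrac14\big(\norm{f}_2+\norm{g}_2\big)^2\norm{f-g}_2^2.\qedhere
\]
\end{proof}

\medskip\noindent{\bf Remark.}\
The expansion \eqref{parseval} is the one used in \cite[Lemma 3]{CPT}. Lower bounds for $\sum|c_{jk}|^2$ in terms of the distance modulo phase are standard in finite dimensions; see \cite{BZ} and \cite[Lemma 2]{HLN}. Cancellation of $\norm{f}_2+\norm{g}_2$, to pass from squared moduli to moduli, also appears in \cite{NPSY}. Comparison of moments, in the manner of Paley and Zygmund, is applied to quadratic measurements in \cite{EM,KS}.

The simplification comes from \eqref{pointwise}. When interpolating, \cite{CPT} bounds the $L^q$ norm of $|f|-|g|$ by $\norm{f}_q+\norm{g}_q$. That quantity stays large as $g$ approaches $f$, so only H\"older stability results, and nearby pairs must then be traded for separated ones. Here the same norm is bounded by $\norm{f-g}_q$, which is the quantity being estimated and so can be cancelled. One inequality then does the work of the $L^4$ argument, the interpolation, and the passage from H\"older to Lipschitz stability.

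\medskip
Beyond the proof itself, the argument gives the correct dependence on $\delta$.

\begin{example}\label{ex:sharp}
For each $q>4$, the power of $\delta$ in Theorem~\ref{thm}{\rm(b)} is optimal. For $q=4$, the hypotheses do not imply $L^2$-SPR.
\end{example}

The second phenomenon, stability in one $L^p$ space but not for smaller exponents, was exhibited by a different construction in \cite{FOPT}.

\begin{proof}
Let $q\ge4$. In Example~\ref{ex:independent}, take independent events $E_j$ of probabilities $\eps_j\in(0,\frac12]$, and set
\[
\rho_j^2=1+\eps_j^{-2/q}(\one_{E_j}-\eps_j).
\]
This is positive with mean $1$. Moreover $\norm{\rho_j}_q^2\le2$ and $\norm{\rho_j^2-\one}_2^2\ge\frac12\eps_j^{1-4/q}$, so $K$ can be taken to depend only on $q$. We have $|\rho_j-1|\le\eps_j^{-1/q}$ on $E_j$, and $|\rho_j-1|\le\eps_j^{1-2/q}$ elsewhere. Hence $\norm{\rho_j-\one}_2\le2\eps_j^{1/2-1/q}$, and for $j\ne k$,
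\[
\Norm{|r_j|-|r_k|}_2\le2\eps_j^{1/2-1/q}+2\eps_k^{1/2-1/q},
\qquad\min_{|z|=1}\norm{r_j-zr_k}_2=\sqrt2.
\]
If $q>4$, let all $\eps_j$ equal $\eps$, and let $\delta=\frac12\eps^{1-4/q}$. Any $L^2$-SPR constant is then at least $\frac{\sqrt2}{4}(2\delta)^{-(q-2)/(2q-8)}$, and $\delta\to0$ as $\eps\to0$. If $q=4$, let $\eps_j\to0$. Then \eqref{H3} holds with $\delta=\frac12$, but $L^2$-SPR fails.
\end{proof}

Finally, since the pair $f,g$ is changed only by a phase, the proof applies to sets that are not subspaces. The set below is from \cite[Example 6]{CPT}. There it is shown to be H\"older-stable in $L^2$ with exponent $\frac{q-4}{2q-4}$, and Lipschitz stability is left undecided because the theorem of \cite{FOPT} requires a subspace.

\begin{example}\label{ex:nonlinear}
Let $\Lambda\subset\mathbb Z$ be such that the differences $j-k$, with $j,k\in\Lambda$ and $j\ne k$, are all distinct. Let $V\subset L^2([0,1],\C)$ be the closed span of $\{e^{2\pi ijx}:j\in\Lambda\}$, and assume \eqref{RH} for some $q>4$. Then for each nonnegative $m\in\ell^2(\Lambda)$, the set
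\[
\{f\in V:|\widehat f(j)|=m_j\ \forall\,j\in\Lambda\}
\]
satisfies $L^2$-SPR with constant $(2K^2)^{(q-2)/(q-4)}$.
\end{example}

\begin{proof}
The functions $r_j=e^{2\pi ijx}$, $j\in\Lambda$, satisfy \eqref{H1} and \eqref{H2}, with $w_{jj}=0$ and $w_{jk}=1$ for $j\ne k$. For $f,g$ in the given set, and for their partial sums, every $c_{jj}$ vanishes. The diagonal weights therefore play no part in \eqref{parseval}, and the proof of Lemma~\ref{lemma} gives \eqref{lower} for such pairs with $\delta=1$. The set is invariant under unimodular scalars, and $f,g,f-g$ all belong to $V$, so \eqref{final} follows as before.
\end{proof}

\end{document}
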